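\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[ruled]{algorithm2e}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Exact Trade-offs between Stochastic and Adversarial Performance\\ in Regularized Online Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An online allocation algorithm can be judged by the fraction $\alpha$ of the hindsight optimum that it secures on every input, and by the fraction $\beta$ that it collects on i.i.d.\ input from an unknown distribution. We determine which pairs can be achieved together as the horizon grows. For budgeted allocation (AdWords) and every $\alpha\le 1-1/e$, we give an algorithm whose $\beta$ is the best possible, a question left open by Mirrokni, Oveis Gharan and Zadimoghaddam (2012). The optimal $\beta$ is the worst-case value of an explicit convex program. For $\alpha\le0.3$ it equals $1-\frac14(1-\sqrt{1-\alpha})^2$, so a small stochastic loss $\eps$ buys a worst-case ratio of exactly $4\sqrt\eps-4\eps$. The same curve is attainable for every monotone concave subadditive regularizer when $\alpha$ is at most a quarter of its adversarial ratio. Without subadditivity the trade-off can be linear. For max-min fairness among $m$ agents the frontier is $\beta+(m-1)\alpha=1$, and no monotone concave objective of $m$ coordinates is worse. In particular, vanishing regret rules out a bounded competitive ratio for max-min fairness, as conjectured by Balseiro, Lu and Mirrokni.
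\end{abstract}

\section{Introduction}

A platform that allocates impressions, jobs or supplies in real time seldom knows how regular its demand will be. On most days requests resemble independent draws from a fixed distribution, and an algorithm that learns this distribution does almost as well as a clairvoyant. On other days the pattern breaks, and the platform needs a guarantee that involves no distribution. It would like one algorithm for both situations.

\citet{blm21} pursued this goal for objectives that include a concave regularizer of total consumption. Their dual descent algorithm has vanishing regret on i.i.d.\ input. Its adversarial ratio, however, deteriorates as requests become large relative to the per-period budgets or targets. For max-min fairness their guarantee needs further conditions on the requests, and they conjecture that without these no algorithm combines vanishing regret with a bounded ratio.

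The same tension appears in budgeted allocation, the central example of the field. There the optimal adversarial ratio is $1-1/e$ \citep{msvv07} and the optimal stochastic ratio tends to one \citep{dh09}. \citet{moz12} showed that a stochastic ratio of $1-\eps$ limits the adversarial ratio to $4\sqrt\eps$. Randomizing between the two optimal algorithms gives only order $\eps$. At the other end, they showed that the best stochastic ratio compatible with $1-1/e$ lies between $0.76$ and $0.976$. To our knowledge the trade-off has remained open since.

\subsection{Main Contributions}

Call an algorithm \emph{$(\alpha,\beta)$-competitive} if, up to $o(T)$ over $T$ periods, it earns a fraction $\alpha$ of the hindsight optimum on every input and a fraction $\beta$ on every i.i.d.\ input. Throughout, let
\[
\eps(\alpha)=\tfrac14\big(1-\sqrt{1-\alpha}\big)^2 .
\]
\begin{enumerate}
\item \textbf{An optimal algorithm for budgeted allocation.} We identify the states from which the ratio $\alpha$ can still be defended against every continuation of the input. They form an explicit convex set. Maximizing the stochastic reward within this set gives the best possible $\beta$ for every $\alpha\le1-1/e$ (Theorem~\ref{thm:opt}).

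\item \textbf{The frontier in closed form.} For $\alpha\le0.3$ the optimal $\beta$ is $1-\eps(\alpha)$ (Theorem~\ref{thm:closed}). Thus the bound $4\sqrt\eps$ of \citet{moz12} is attained to first order, constant included. A worst-case guarantee of $30\%$ costs $0.67\%$ of the stochastic reward. At $\alpha=1-1/e$ we lower the upper bound on $\beta$ from $0.976$ to $0.913$.

\item \textbf{A quadratic law for subadditive regularizers.} If the objective is subadditive and has adversarial ratio $c$, then $(\alpha,1-\eps(\alpha))$ is attainable for all $\alpha\le c/4$ (Theorem~\ref{thm:sub}). The curve does not depend on the regularizer, the number of resources or the size of the requests.

\item \textbf{A linear law for fairness.} Every monotone concave objective of $d$ coordinates admits $(\alpha,1-(d-1)\alpha)$ for $\alpha\le1/d$, and for max-min fairness nothing better is possible (Theorem~\ref{thm:lin}). This proves the conjecture of \citet{blm21} for the class of bounded assignment requests and every class containing it.
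\end{enumerate}

The results have three limits. For $\alpha>0.3$ we have an optimal algorithm but no closed form for its ratio. The guarantees are asymptotic in $T$ for a fixed number of resources. Finally, we treat nondecreasing regularizers, and we allow hard constraints only when they act as caps on the objective.

\subsection{Related Work}

Table~\ref{tab} compares our results with earlier simultaneous guarantees.

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
\bf Objective & \bf Earlier results & \bf This paper\\\midrule
Budgeted, general $\alpha$ & --- & optimal algorithm\\
Budgeted, $\beta=1-\eps$, small $\eps$ & $\Omega(\eps)\le\alpha\le4\sqrt\eps$ & $\alpha=4\sqrt\eps-4\eps$\\
Budgeted, $\alpha=1-1/e$ & $0.76\le\beta\le0.976$ & $\beta\le0.913$\\
Subadditive regularizers & $\beta=1$, data-dependent $\alpha$ & $\beta=1-\eps(\alpha)$ for $\alpha\le c/4$\\
Max-min fairness & conjecture: $\beta=1$ forces $\alpha=0$ & $\beta+(m-1)\alpha=1$\\
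\bottomrule
\end{tabular}
\caption{Simultaneous guarantees. Earlier results are from \citet{moz12} and \citet{blm21}, apart from the $\Omega(\eps)$ bound obtained by randomization.}\label{tab}
\end{table}

\textbf{One Input Model.} Vanishing regret for concave objectives under stochastic input is due to \citet{ad15}. \citet{mctx22} obtain logarithmic regret for the regularized problem under growth conditions. Adversarial guarantees are given by \citet{dj12} for separable concave returns and by \citet{ks22} for max-min fairness. \citet{kmps26} derive adversarial guarantees from a minimax argument. Our potential function adapts that of \citet{msvv07}, and our adversary uses the triangular instances of \citet{kvv90} and \citet{kp00}.

\textbf{Both Input Models.} The closest work is \citet{moz12}, and our two-advertiser lower bound is in the spirit of theirs. \citet{blm23} obtain vanishing regret together with a data-dependent ratio for separable rewards, and \citet{m17} treats $\ell_p$ load balancing. Testing for stochastic behavior and switching when the test fails is an idea from \citet{bs12}, used for matching by \citet{cglb24}.

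\textbf{Algorithms with Advice.} \citet{mns07} and \citet{cjs25} trade robustness against consistency with arbitrary advice. Near perfect consistency, the guarantees we know of in that setting are nearly linear in $\eps$. Our square root comes from stationarity. In a two-stage model, \citet{jm22} find a frontier with loss $(1-\sqrt{1-\alpha})^2$, four times ours. Optimizing performance under a forecast subject to worst-case constraints follows \citet{bkk23}, who do so for a single resource.

\section{Problem Formulation and Examples}

There are $T$ periods, and $T$ is known. We identify a request with the set of outcomes it makes available. This is a nonempty compact convex set $\gamma\subset[0,\bar b]^d$ that is \emph{down-closed}: $z\in\gamma$ and $0\le z'\le z$ imply $z'\in\gamma$. In period $t$ the decision maker sees $\gamma_t$ and chooses $z_t\in\gamma_t$. The reward is
\[
R=T\,F\Big(\frac1T\sum_{t=1}^Tz_t\Big),
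\]
and $\OPT$ is the largest reward attainable in hindsight.

\begin{ass}\label{ass}
The objective $F:\RR^d_+\to\RR_+$ is concave, nondecreasing and Lipschitz continuous, with $F(0)=0$.
\end{ass}

In the model of \citet{blm21}, an action yields a reward $f$ and a consumption vector $b$. It corresponds to $z=(f,b)$ and $F(z)=f+r(b)$, where $r$ is the regularizer. Convexity of requests is harmless. An algorithm facing a non-convex request can draw an action whose mean dominates $z_t$, and independent draws lose $O(\sqrt T)$ in total.

We use two classes of requests. The class $\cS_{\rm all}$ contains every request. The class $\cS_{\rm asg}$ contains the \emph{assignment requests}
\[
\Big\{(b_1\xi_1,\dots,b_d\xi_d):\xi\ge0,\ \sum_j\xi_j\le1\Big\},\qquad b\in[0,\bar b]^d,
\]
whose coefficients $b_j$ are called bids.

\begin{defn}
A possibly randomized algorithm is \emph{$(\alpha,\beta)$-competitive} on a class $\cS$ if
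\begin{align*}
\EE[R]&\ge\alpha\,\OPT-o(T)&&\text{for every sequence in }\cS^T,\\
\EE[R]&\ge\beta\,\EE[\OPT]-o(T)&&\text{for i.i.d.\ requests from any distribution on }\cS .
\end{align*}
The $o(T)$ terms may depend on $F$ and $\bar b$ but not on the input.
\end{defn}

Both ratios are at most one, and $\beta=1$ means vanishing regret.

\subsection{Examples of the Regularizer}

\begin{example}[Budgeted Allocation]\label{ex:ad}
Advertiser $j\in[m]$ has budget $TB_j>0$, requests lie in $\cS_{\rm asg}$, and $F(z)=\sum_j\min\{z_j,B_j\}$. This is the above-target regularizer of \citet{blm21}. We call $(\alpha,\beta)$ \emph{attainable for budgeted allocation} if an $(\alpha,\beta)$-competitive algorithm exists for every $m$, $B$ and $\bar b$.
\end{example}

\begin{example}[Diminishing Returns]\label{ex:dr}
The increment $F(x+z)-F(x)$ is nonincreasing in $x$ for each $z\ge0$. This covers a separable reward plus any sum of nondecreasing concave functions of nonnegative linear forms, such as rewards for reaching delivery targets in overlapping groups.
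\end{example}

\begin{example}[Max-min Fairness]\label{ex:mm}
Here $F(z)=\min\{1,\min_{j\in[m]}z_j/\rho_j\}$ with $\rho>0$. The cap at one represents the resource constraints $z\le\rho$.
\end{example}

\section{The Fluid Problem}\label{sec:fluid}

For a finitely supported measure $Q$ on requests, let
\[
A(Q)=\sum_\gamma Q(\gamma)\,\gamma,\qquad V(Q)=\max_{z\in A(Q)}F(z),
\]
where the sum is a Minkowski sum. The set $A(Q)$ is compact, convex and down-closed, and it is additive in $Q$. Moreover, $\OPT=T\,V(\frac1T\sum_t\delta_{\gamma_t})$. Once a distribution $P$ is fixed, we write $A=A(P)$ and $V(t)=V(tP)$. The function $V(t)$ is continuous, concave and nondecreasing, with $V(0)=0$.

A \emph{plan} for $P$ is a path $x:[0,1]\to\RR^d_+$ with
\[
x(0)=0,\qquad x(t)-x(t')\in(t-t')A\quad\text{for }t'\le t .
\]
It describes the scaled cumulative outcome while the input follows $P$. Since the input may stop following $P$ at any moment, each point of the plan must be defensible.

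\begin{defn}
A state $x$ is \emph{$\alpha$-safe for $Q$ up to $\eta$} if, for each $T$, some online rule answers any further requests $\gamma_1,\dots,\gamma_n$, $n\ge0$, with outcomes $z_i\in\gamma_i$ such that
\[
F\Big(x+\frac1T\sum_iz_i\Big)\ge\alpha\,V\Big(Q+\frac1T\sum_i\delta_{\gamma_i}\Big)-\eta .
\]
\end{defn}

\subsection{Characterization of Safe States}

Consider budgeted allocation with $0<\alpha\le1-1/e$. Write $|z|=\sum_jz_j$, and let
\[
\varphi(u)=\big(\alpha-1+e^{\min\{u,1\}-1}\big)^+ .
\]
The key condition on a state $x$ and a measure $Q$ is
\begin{equation}\label{eq:S}
\alpha|o|+\sum_{j=1}^m(B_j-o_j)\,\varphi(x_j/B_j)\le F(x)\qquad\text{for all }o\in A(Q)\text{ with }o\le B .\tag{S}
\end{equation}
The vector $o$ is a way for the benchmark to use the past requests, and $\alpha|o|$ is what the algorithm owes on their account. The benchmark then has budget $B_j-o_j$ left for the future. If the algorithm has already spent a fraction $u$ of a budget, an adversary can create a further deficit of $\varphi(u)$ per unit of it.

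\begin{lem}\label{lem:safe}
The states satisfying \eqref{eq:S} form a closed convex set that is closed under increasing $x$. Each of them is $\alpha$-safe for $Q$ with no error.
\end{lem}

The best plan that respects \eqref{eq:S} therefore solves a convex program:
\begin{equation}\label{eq:prog}
U_\alpha(B,P)=\max\big\{F(x(1)):x\text{ is a plan for }P,\ (x(t),tP)\text{ satisfies \eqref{eq:S} for all }t\big\}.
\end{equation}
Plans are uniformly Lipschitz, so the feasible set is compact. The proof of Theorem~\ref{thm:opt} shows that it is nonempty. At a given time, finding a violated constraint is a linear program in $o$. Define
\[
\beta^*(\alpha)=\inf\big\{U_\alpha(B,P)/V(P):m\ge1,\ B>0,\ P\text{ finitely supported on }\cS_{\rm asg},\ V(P)>0\big\}.
\]

\subsection{A Plan with Three Phases}

We return to a general objective, normalized so that $V(1)=1$. Following the fluid optimum earns at least $t$ by time $t$, so the prefix of length $t$ is $\alpha$-competitive as soon as $t\ge\alpha$. Before that, it suffices to divert roughly a fraction $\alpha$ of the requests. This is why the loss is of order $\alpha^2$.

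Our plans have three phases. Until a time $t_1$ they devote part of each request to a worst-case rule. Until a time $s$ they use the allocation that is optimal for a short horizon $\tau$. After that they use the allocation that is optimal for the full horizon. The next lemma chooses these times.

\begin{lem}\label{lem:scale}
Let $0<\alpha<1$ and $V(1)=1$. There are $\tau\in(0,1]$ and $0\le t_1\le s$ with the following properties.
\begin{enumerate}
\item[(i)] $s\le\alpha\tau$ and $s\le4\eps(\alpha)V(\tau)$. If $s>0$, then $\tau\le\alpha$.
\item[(ii)] For every $t\in[0,1]$, the numbers $\lambda(t)=(\min\{t,s\}-t_1)^+/\tau$ and $\mu(t)=\min\{(t-s)^+,\alpha\}$ lie in $[0,\alpha]$ and satisfy
\[
\lambda(t)V(\tau)+\mu(t)\ge\alpha\big(V(t)-V(\min\{t,t_1\})\big).
\]
\end{enumerate}
\end{lem}

\section{Algorithm}\label{sec:alg}

Algorithm~\ref{alg} turns safe plans into an online algorithm. It has an integer parameter $N$, and we put $\eta=1/N$.

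Each request $\gamma$ is rounded to a type $\hat\gamma\subseteq\gamma$. In $\cS_{\rm asg}$ the bids are rounded down to multiples of $\eta$. In $\cS_{\rm all}$ the type is the convex hull of $\gamma\cap\eta\mathbb Z^d$. There are finitely many types, and every point of $\gamma$ is within $\eta$ of $\hat\gamma$ in the $\ell_\infty$ norm. We fix a finite $\eta$-net $\Pi$, in the $\ell_1$ norm, of the distributions on types. The horizon is cut into $N$ equal blocks, and $P_k$ denotes the empirical distribution of types in block $k$.

\begin{algorithm}[h]
\caption{Plan, Test and Defend}\label{alg}
Choose the outcome $0$ throughout block $1$.\\
Pick $\hat P\in\Pi$ with $\|\hat P-P_1\|_1\le\eta$, and take a safe plan $x$ for $\hat P$.\\
\For{$k=2,\dots,N$}{
Write $N\big(x(\frac kN)-x(\frac{k-1}N)\big)=\sum_{\hat\gamma}\hat P(\hat\gamma)z^k(\hat\gamma)$ with $z^k(\hat\gamma)\in\hat\gamma$ for every type.\\
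Answer each request $\gamma$ in block $k$ with $z^k(\hat\gamma)$.\\
If $\|P_k-\hat P\|_1>2\eta$, leave the loop and answer all remaining requests with the rule that makes $x(k/N)$ safe for $(k/N)\hat P$.
}
\end{algorithm}

\begin{prop}\label{prop}
Let $\cS$ be $\cS_{\rm all}$ or $\cS_{\rm asg}$. Suppose that for every finitely supported $P$ on $\cS$ and every $\eta>0$ there is a plan such that $F(x(1))\ge\beta V(P)-\eta$ and each $x(t)$ is $\alpha$-safe for $tP$ up to $\eta$. Then Algorithm~\ref{alg}, with $N$ growing slowly enough with $T$, is $(\alpha,\beta)$-competitive on $\cS$. It also has ratio $\beta$ when a fixed set of requests arrives in uniformly random order.
\end{prop}

Our impossibility results use only i.i.d.\ input. The frontiers below are therefore the same in the i.i.d.\ and random-order models.

\section{Theoretical Results}\label{sec:res}

\subsection{Budgeted Allocation}

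\begin{thm}\label{thm:opt}
Let $0<\alpha\le1-1/e$. The pair $(\alpha,\beta)$ is attainable for budgeted allocation if and only if $\beta\le\beta^*(\alpha)$. Algorithm~\ref{alg} attains $(\alpha,\beta^*(\alpha))$ when its plans solve \eqref{eq:prog}.
\end{thm}

Sufficiency follows from Lemma~\ref{lem:safe} and Proposition~\ref{prop}. For necessity, we split each advertiser into many copies and follow the expected spend of an arbitrary algorithm on i.i.d.\ input. If this path violates \eqref{eq:S}, a triangular instance on the copies that $o$ leaves unused pushes the ratio below $\alpha$.

\begin{thm}\label{thm:closed}
The optimal stochastic ratio satisfies:
\begin{enumerate}
\item[(i)] $\beta^*(\alpha)\le1-\eps(\alpha)$ for all $0<\alpha\le1-1/e$;
\item[(ii)] $\beta^*(\alpha)=1-\eps(\alpha)$ for all $0<\alpha\le0.3$;
\item[(iii)] $\beta^*(1-1/e)\le0.913$.
\end{enumerate}
\end{thm}

Inverting (ii), a stochastic loss $\eps\le0.0066$ permits the adversarial ratio $4\sqrt\eps-4\eps$ and no more. The ratios $\alpha=0.1$, $0.2$ and $0.3$ cost about $0.07\%$, $0.28\%$ and $0.67\%$. For comparison, randomizing between a learning algorithm and that of \citet{msvv07}, and using the bound $0.76$ for the latter, certifies only a loss of $11.4\%$ at $\alpha=0.3$.

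The formula cannot extend to the whole range, because $1-\eps(1-1/e)>0.96$. Parts (i) and (iii) reflect different obstacles. In (i), the algorithm must spend a budget early in case demand disappears. In (iii), it must leave a budget unspent in case new demand appears.

\subsection{Subadditive Regularizers}

An objective is \emph{subadditive} if $F(x+z)\le F(x)+F(z)$. We say that it \emph{has ratio $c\in(0,1]$} if a deterministic online rule, given compact convex down-closed sets $C_1,C_2,\dots$ one at a time, picks $z_i\in C_i$ so that for every $n$
\[
F(z_1+\dots+z_n)\ge c\max\{F(z):z\in C_1+\dots+C_n\}.
\]

\begin{thm}\label{thm:sub}
Suppose that $F$ satisfies Assumption~\ref{ass}, is subadditive and has ratio $c$. For every $0<\alpha\le c/4$ and every $\bar b$, there is an $(\alpha,1-\eps(\alpha))$-competitive algorithm on $\cS_{\rm all}$. In particular, this holds for every objective with diminishing returns and every $\alpha\le1/8$.
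\end{thm}

Budgeted objectives have diminishing returns, so Theorem~\ref{thm:closed}(i) shows that no better curve holds for this class. In this range of $\alpha$, budgeted allocation is the hardest subadditive problem. Separable rewards and actions that use several resources do not raise the price of robustness.

\subsection{General Regularizers and Max-min Fairness}

\begin{thm}\label{thm:lin}
Let $\bar b>0$.
\begin{enumerate}
\item[(i)] For every $F$ satisfying Assumption~\ref{ass} and every $0\le\alpha\le1/d$, there is an $(\alpha,1-(d-1)\alpha)$-competitive algorithm on $\cS_{\rm all}$.
\item[(ii)] For max-min fairness with $m\ge2$ and any $\rho>0$, every $(\alpha,\beta)$-competitive algorithm on $\cS_{\rm asg}$ has $\alpha\le1/m$ and $\beta\le1-(m-1)\alpha$.
\end{enumerate}
\end{thm}

Taking $\beta=1$ in (ii) gives $\alpha=0$. The hard instances have no separable rewards and never exhaust a resource, so they are instances of the model of \citet{blm21} for any budgets and any positive weight on the regularizer. The reason for the linear loss is simple. A fair allocation gives few items to an agent who values them highly, yet any agent may turn out to be the bottleneck. Each agent must therefore receive a share $\alpha$ of the items throughout the horizon, and not only during a short initial window.

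\section{Conclusion and Future Directions}

Being good in both input models amounts to a constrained fluid problem: follow the best path from which the worst-case guarantee can still be defended. For budgeted allocation this gives an optimal algorithm at every level of robustness. The price of a small guarantee $\alpha$ is at most $\alpha^2/16$ to first order for subadditive objectives, and it is exactly $(m-1)\alpha$ for max-min fairness.

A formula for $\beta^*(\alpha)$ beyond $0.3$ remains open. We suspect that $\beta^*(1-1/e)$ is close to our upper bound. It would also be useful to have first-order implementations with explicit error terms, and to treat hard constraints together with separable rewards.

\appendix

\section{Proofs in Section~\ref{sec:fluid}}

\subsection{A Family of Potentials}

For $\theta,\kappa\in(0,1]$ and $u\in\RR$, define
\[
y(u)=\min\big\{\alpha,\ \theta(1-e^{(u-\kappa)/\theta})^+\big\},\qquad \psi(u)=\min\{u,\kappa\}-\alpha+y(u).
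\]
For a vector $x$, let $y(x)=(y(x_j/B_j))_j$ and $\Psi(x)=\sum_jB_j\psi(x_j/B_j)$. The prices $y(x)$ are nonincreasing in $x$.

\begin{lem}\label{lem:pot}
The function $\psi$ is concave and nondecreasing. If $z$ maximizes $\Psi(x+z)$ over a compact convex set $C\subset\RR_+^m$, then
\[
\Psi(x+z)-\Psi(x)\ge\frac1\theta\max_{z'\in C}y(x+z)^\top z' .
\]
\end{lem}

\begin{proof}
The slope of $\psi$ is $1$ on the initial interval where $y=\alpha$, which exists only if $\alpha<\theta$. It is then $1-e^{(u-\kappa)/\theta}=y(u)/\theta$ until $u=\kappa$, and zero afterwards. So $\psi$ is concave and nondecreasing, and every supergradient at $u$ is at least $y(u)/\theta$.

By optimality, some supergradient $g$ of $\Psi$ at $x+z$ satisfies $g^\top z\ge g^\top z'$ for all $z'\in C$. Concavity gives
\[
\Psi(x+z)-\Psi(x)\ge g^\top z\ge g^\top z'\ge y(x+z)^\top z'/\theta.\qedhere
\]
\end{proof}

Unless stated otherwise we take $\theta=\kappa=1$. Then $\varphi=\alpha-y$, and the inequality in \eqref{eq:S} reads
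\begin{equation}\label{eq:S2}
y(x)^\top o\le\Psi(x).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:safe}}

For fixed $o\le B$, the right side of \eqref{eq:S} minus the left side equals
\[
\sum_j\Big[\frac{o_j}{B_j}\min\{x_j,B_j\}+(B_j-o_j)\psi(x_j/B_j)\Big]-\alpha|o| .
\]
This is continuous, concave and nondecreasing in $x$, which proves the first claim.

For the second, start at $x$ and answer each further request $\gamma_i$ by maximizing $\Psi$ over the increments in $\gamma_i/T$. Let $X$ be the final state. By down-closedness, the benchmark has an optimal solution
\[
\tilde o=o+\frac1T\sum_iz_i'\le B,\qquad o\in A(Q),\quad z_i'\in\gamma_i,
\]
whose value is $|\tilde o|$. Since prices only fall, \eqref{eq:S2} gives $y(X)^\top o\le\Psi(x)$. Likewise, Lemma~\ref{lem:pot} shows that $y(X)^\top z_i'/T$ is at most the $i$th increment of $\Psi$. Summing, $y(X)^\top\tilde o\le\Psi(X)$. Hence
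\[
\alpha|\tilde o|=y(X)^\top\tilde o+(\alpha\one-y(X))^\top\tilde o\le\Psi(X)+(\alpha\one-y(X))^\top B=F(X).\qquad\square
\]

\subsection{Proof of Lemma~\ref{lem:scale}}

Let $G(t)=\alpha V(t)-t$. If $G\le0$ on $[0,1]$, take $\tau=1$ and $t_1=s=0$. Then $\mu(t)=\min\{t,\alpha\}\ge\alpha V(t)$, as required.

Otherwise let $\tau$ maximize $G$, so that $0<\tau<\alpha V(\tau)\le\alpha$. Put
\[
\nu=\frac{V(\tau)}\tau>\frac1\alpha,\qquad s=\frac{G(\tau)}{\nu-1},\qquad t_1=\max\{t\in[0,1]:\alpha V(t)\ge\nu t\}.
\]
We have $t_1<1$ and $\alpha V(t_1)=\nu t_1$. Thus $t_1(\nu-1)=G(t_1)\le G(\tau)$, that is, $t_1\le s$.

\textbf{Part (i).} First, $s/\tau=(\alpha\nu-1)/(\nu-1)\le\alpha$. Next let $\ell=1/\nu$ and $u=1-\sqrt{1-\alpha}$, so that $\alpha=2u-u^2$ and $u^2=4\eps(\alpha)$. The identity $u^2(1-\ell)-\ell(\alpha-\ell)=(u-\ell)^2$ gives
\[
s=V(\tau)\,\frac{\ell(\alpha-\ell)}{1-\ell}\le4\eps(\alpha)V(\tau).
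\]

\textbf{Part (ii).} We have $\lambda(t)\le s/\tau\le\alpha$. The inequality is trivial for $t\le t_1$. For $t>t_1$,
\[
\alpha V(t_1)+\lambda(t)V(\tau)+\mu(t)=\nu\min\{t,s\}+\mu(t),
\]
and we must show that this is at least $\alpha V(t)$.
\begin{itemize}
\item If $t\le s$, it equals $\nu t$, which is at least $\alpha V(t)$ by the choice of $t_1$.
\item If $s<t\le s+\alpha$, it equals $\nu s+t-s=G(\tau)+t\ge\alpha V(t)$.
\item If $t>s+\alpha$, it is at least $\alpha\ge\alpha V(t)$.\hfill$\square$
\end{itemize}

\section{Proofs in Section~\ref{sec:alg}}

\subsection{Proof of Proposition~\ref{prop}}

Fix $N$. We may assume that $N$ divides $T$, because fewer than $N$ leftover periods affect the rewards by $O(N)$. Constants in $O(\eta)$ depend only on $d$, $\bar b$ and the Lipschitz constant of $F$.

\paragraph{Step 1 (Adversarial input).} Let $k$ be the last block in which the plan is followed. Blocks $2,\dots,k-1$ passed the test. In each of them, the scaled outcome differs from the increment of the plan by $O(\eta/N)$. Blocks $1$ and $k$ contribute an error of $O(1/N)$ each. So the scaled outcome at the end of block $k$ is within $O(\eta)$ of $x(k/N)$.

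For the same reason, the scaled measure of types in the first $k$ blocks is within $O(\eta)$ of $(k/N)\hat P$ in the $\ell_1$ norm. Together with the rounding error, this shows that the set of scaled outcomes available from these blocks is within Hausdorff distance $O(\eta)$ of $A((k/N)\hat P)$. Safety of $x(k/N)$, applied to the remaining requests if there are any, gives $R\ge\alpha\OPT-O(\eta)T$ on every sequence.

\paragraph{Step 2 (Stochastic input).} If no test fails, the same estimates give
\[
R/T\ge F(x(1))-O(\eta)\ge\beta V(\hat P)-O(\eta)\ge\beta\,\OPT/T-O(\eta).
\]
Under i.i.d.\ or random-order input, the $P_k$ have a common mean. By Chebyshev's inequality, all of them are within $\eta/2$ of it except with probability $C_N/T$, where $C_N$ does not depend on the input. In that event $\|P_k-\hat P\|_1\le2\eta$ for all $k$, and no test fails.

Both errors are $o(T)$ if $N\to\infty$ slowly enough. \hfill$\square$

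\section{Proofs in Section~\ref{sec:res}}

\subsection{Proof of Theorem~\ref{thm:opt}}

Suppose that $(\alpha,\beta)$ is attainable. We show that \eqref{eq:prog} is feasible and $U_\alpha(B,P)\ge\beta V(P)$ for every $B$ and $P$.

\paragraph{Step 1 (From an algorithm to a plan).} Fix an integer $N$. Replace advertiser $j$ by $N$ copies with budget $TB_j/N$ each, and let a request that bid $b_j$ on $j$ bid $b_j$ on every copy. This does not change the hindsight optimum. Take $\bar b$ larger than all bids in $P$ and than $mN\max_jB_j$, and take an $(\alpha,\beta)$-competitive algorithm for the resulting problem.

Run the algorithm on i.i.d.\ requests from $P$. Let $x^{N,T}_j(t)$ be $1/T$ times the expected spend of the copies of $j$ after $\lfloor tT\rfloor$ requests, each copy being capped at its budget. A request is independent of the past, so the expected spend in one period, summed over copies, lies in $A$. Capping only lowers the increments, and $A$ is down-closed. By the Arzel\`a--Ascoli theorem, $x^{N,T}$ converges uniformly along a sequence $T\to\infty$ to a plan $x^N\le B$. Since $\EE[\OPT]/T\to V(P)$, we have $F(x^N(1))\ge\beta V(P)$.

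\paragraph{Step 2 (The continuation).} Fix $t\le1-1/N$ and $o\in tA$ with $o\le B$. Put
\[
u_j=x^N_j(t)/B_j,\qquad J=\{j:\varphi(u_j)>0\},\qquad n_j=\lfloor N(1-o_j/B_j)\rfloor .
\]
After $\lfloor tT\rfloor$ i.i.d.\ requests, continue as follows for each $j\in J$ in turn. Draw an independent, uniformly random ordered list of $n_j$ distinct copies of $j$. For $k=1,\dots,n_j$, send a batch of $\lfloor T/(mN^2)\rfloor$ requests that bid $mNB_j$ on the copies in positions $k,\dots,n_j$ and zero elsewhere. A batch is worth the budget of one copy, up to a deficit of $O(1)$. All batches fit in $T/N$ periods. The remaining requests have zero bids.

The unlisted copies of $j$ have total budget at least $To_j$. The benchmark can place $o$ on unlisted copies and give batch $k$ to the copy in position $k$. Therefore
\begin{equation}\label{eq:off}
\EE[\OPT]/T\ge|o|+\sum_{j\in J}n_jB_j/N-o(1).
\end{equation}

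\paragraph{Step 3 (The algorithm's gain).} Measure spend in units of a copy's budget. The list is independent of the past, so the copy in position $k$ has expected capped spend $u_j+o(1)$ at time $t$. During batch $i\le k$, given what the algorithm has seen, this copy is uniform among the $n_j-i+1$ copies that receive bids. Its expected gain in capped spend is therefore at most
\[
\min\Big\{1-u_j,\ \sum_{i\le k}\frac1{n_j-i+1}\Big\}+o(1).
\]
For $k<n_j$ the sum is at most $-\ln(1-k/n_j)$. Adding over $k$ and bounding the last term by one, the total gain on the copies of $j$ is at most
\[
1+n_j\int_0^1\min\{1-u_j,-\ln(1-r)\}\,dr+o(1)=1+n_j(1-e^{u_j-1})+o(1).
\]

\paragraph{Step 4 (Conclusion).} The adversarial guarantee holds for every realization of the sequence, and hence in expectation. With \eqref{eq:off} it gives
\begin{align*}
F(x^N(t))&\ge\alpha|o|+\sum_{j\in J}\frac{n_jB_j}N\big(\alpha-1+e^{u_j-1}\big)-\frac{|B|}N\\
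&\ge\alpha|o|+\sum_j(B_j-o_j)\varphi(u_j)-\frac{2|B|}N .
\end{align*}
Let $x$ be a uniform limit of a subsequence of the plans $x^N$. It has $F(x(1))\ge\beta V(P)$ and satisfies \eqref{eq:S} for all $t<1$. It also satisfies \eqref{eq:S} at $t=1$: apply the inequality to $to$ and let $t\to1$. This proves necessity.

The state $0$ satisfies \eqref{eq:S} for the zero measure, because $\varphi(0)=0$. By Lemma~\ref{lem:safe}, $(\alpha,\alpha)$ is attainable, so \eqref{eq:prog} is always feasible. Lemma~\ref{lem:safe} and Proposition~\ref{prop}, applied to optimal solutions of \eqref{eq:prog}, show that $(\alpha,\beta^*(\alpha))$ is attained. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:closed}}

\textbf{Part (i).} Let $u=1-\sqrt{1-\alpha}$, $\tau=u/2$, $r=1/\tau-1$ and $B=(1,1)$. Let $P$ give equal probability to the bids $(2,0)$ and $(2r,2)$. Then $A$ is the down-closure of $\{(1+r\zeta,1-\zeta):\zeta\in[0,1]\}$, and $V(P)=2$.

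For a feasible plan, choose $\zeta$ with $x(\tau)\le\tau(1+r\zeta,1-\zeta)$. Since $(1,0)\in\tau A$, condition \eqref{eq:S} yields
\[
\alpha\le|x(\tau)|\le u+\zeta(1-u),\qquad\text{so}\qquad\zeta\ge\frac{\alpha-u}{1-u}=u .
\]
Thus $x_2(1)\le1-\tau u$, and $F(x(1))\le2-u^2/2=2(1-\eps(\alpha))$.

\medskip
\textbf{Part (iii).} Let $\alpha=1-1/e$ and $B=(1,M)$ with $M$ large. Let $P$ be the single request with bids $(1,0.8)$, so that $V(P)=1$. Write $x=x(1)$ for a feasible plan. Then $x_1\le1$ and $x_2\le0.8(1-x_1)$.

On $[0,1]$ we have $\psi(u)=u+e^{-1}-e^{u-1}\le\alpha u$ and $y(u)\ge\alpha-u$. Applying \eqref{eq:S2} to $o=(0,0.8)$ gives
\[
0.8(\alpha-1/M)\le\psi(x_1)+0.8\alpha(1-x_1),\qquad\text{so}\qquad\psi(x_1)-0.8\alpha x_1\ge-1/M .
\]
The concave function $\psi(u)-0.8\alpha u$ vanishes at $0$. It is negative at $u=0.565$, where $\psi(u)<0.28562$ and $0.8\alpha u>0.28571$. It therefore decreases beyond this point, and $x_1<0.565$ for large $M$. Hence $F(x)\le0.8+0.2x_1<0.913$.

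\medskip
\textbf{Part (ii).} Fix $B$ and $P$, scaled so that $V(1)=1$, and write $\eps=\eps(\alpha)$. We show that $U_\alpha(B,P)\ge1-\eps$. Take $\tau,t_1,s$ from Lemma~\ref{lem:scale}. Choose $v,w\in A$ with
\[
v\le B,\quad|v|=1,\qquad\tau w\le B,\quad|\tau w|=V(\tau).
\]
For $p\ge0$, define
\[
h(p)=\max_{z\in A}p^\top z=\EE_{b\sim P}\Big[\max_jb_jp_j\Big],\qquad W_p(t)=\max\{p^\top o:o\in tA,\ o\le B\}.
\]

\paragraph{Step 1 (Comparing increments).} We claim that for $0\le p\le\alpha\one$ and $t'\le t$,
\begin{equation}\label{eq:lattice}
W_p(t)-W_p(t')\le\alpha\big(V(t)-V(t')\big).
\end{equation}
The proof is the lattice argument of \citet{t78}. By duality,
\[
W_p(t)=\min_{0\le\pi\le p}\big\{t\,h(\pi)+B^\top(p-\pi)\big\}.
\]
Let $\pi$ be optimal for $(p,t')$ and $\pi'$ for $(\alpha\one,t)$. Their coordinatewise minimum $\pi\wedge\pi'$ is feasible for $(p,t)$, and their maximum $\pi\vee\pi'$ is feasible for $(\alpha\one,t')$. The formula for $h$ gives $h(\pi\wedge\pi')+h(\pi\vee\pi')\le h(\pi)+h(\pi')$ and $h(\pi\wedge\pi')\le h(\pi')$. Hence
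\[
t\,h(\pi\wedge\pi')+t'h(\pi\vee\pi')\le t'h(\pi)+t\,h(\pi').
\]
The linear terms have the same sum for the two pairs. So $W_p(t)+W_{\alpha\one}(t')\le W_p(t')+W_{\alpha\one}(t)$, which is \eqref{eq:lattice} because $W_{\alpha\one}=\alpha V$.

\paragraph{Step 2 (The first phase).} Let $\tilde y$ and $\tilde\Psi$ be the prices and potential with $\theta=1-\alpha$ and $\kappa=1-2\alpha$. The quantity $\theta(1-e^{-\kappa/\theta})$ decreases with $\alpha$, and at $\alpha=0.3$ it equals $0.7(1-e^{-4/7})>0.304$. Thus $\tilde y(0)=\alpha\one$ and $\tilde\Psi(0)=0$.

Build a path $Z$ from $0$ in steps of duration $\delta$, each time maximizing $\tilde\Psi$ over the increments in $\theta\delta A$. By Lemma~\ref{lem:pot} and the monotonicity of prices, $\tilde\Psi(Z(t))\ge t\,h(\tilde y(Z(t)))$ at the grid times. Let $\delta\to0$ along a convergent subsequence. Then cap $Z$ at $\kappa B$, which changes neither $\tilde y$ nor $\tilde\Psi$. We obtain a path $Z\le\kappa B$ with increments in $\theta(t-t')A$ such that, for all $t$,
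\begin{equation}\label{eq:inv}
t\,h\big(\tilde y(Z(t))\big)+B^\top\big(\alpha\one-\tilde y(Z(t))\big)\le|Z(t)| .
\end{equation}

\paragraph{Step 3 (Feasible plans).} Let $x(t)=Z(t)+(1-\theta)tv$ on $[0,t_1]$. Let $x$ grow at rate $w$ on $[t_1,s]$, at rate $v$ on $[s,s+\alpha]$, and at any rate in $A$ afterwards. Here $s+\alpha\le\alpha^2+\alpha<1$. We claim that $x$ is feasible for \eqref{eq:prog}.

Fix $t$, and let $t'=\min\{t,t_1\}$ and $p=\tilde y(Z(t'))$. Then
\[
x(t)\ge\underline x:=Z(t')+\lambda(t)\tau w+\mu(t)v,\qquad \underline x\le Z(t')+2\alpha B\le B .
\]
By Lemma~\ref{lem:scale}(ii),
\[
F(\underline x)=|\underline x|\ge|Z(t')|+\alpha\big(V(t)-V(t')\big).
\]
Also $1-\underline x_j/B_j\ge\kappa-Z_j(t')/B_j\ge0$, and $1-e^{-r}\ge\theta(1-e^{-r/\theta})$ for $r\ge0$. So $y(\underline x)\ge p$, that is, $\varphi(\underline x_j/B_j)\le\alpha-p_j$.

For $o\in tA$ with $o\le B$, the left side of \eqref{eq:S} at $\underline x$ is therefore at most
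\begin{align*}
p^\top o+B^\top(\alpha\one-p)&\le t'h(p)+\alpha\big(V(t)-V(t')\big)+B^\top(\alpha\one-p)\\
&\le|Z(t')|+\alpha\big(V(t)-V(t')\big)\le F(\underline x).
\end{align*}
The first line uses \eqref{eq:lattice} and $W_p(t')\le t'h(p)$, and the second uses \eqref{eq:inv}. Thus $\underline x$ satisfies \eqref{eq:S}, and by Lemma~\ref{lem:safe} so does $x(t)$.

\paragraph{Step 4 (The value).} The end points of feasible plans form a compact convex set, and
\[
F(x)=\min_{\pi\in[0,1]^m}\big\{\pi^\top x+(\one-\pi)^\top B\big\}.
\]
By the minimax theorem, it suffices to find for each $\pi$ a feasible plan with $a+\pi^\top x(1)\ge1-\eps$, where $a=(\one-\pi)^\top B$.

Put $p_v=\pi^\top v\le1$, $p_w=\pi^\top w$ and $\Delta=(p_w-p_v)^+$. Evaluating the formula for $F$ at $v$ and at $\tau w$ gives
\[
\sigma:=a+p_v-1\ge0,\qquad V(\tau)\le a+\tau p_w .
\]
Use the plan of Step 3. After time $s+\alpha$, let it grow at rate $w$ if $p_w>p_v$ and at rate $v$ otherwise. Then
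\[
a+\pi^\top x(1)\ge1+\sigma-\theta t_1p_v-(s-t_1)(p_v-p_w)+(1-s-\alpha)\Delta .
\]
The right side is affine in $t_1\in[0,s]$, so we check the two ends.

At $t_1=0$ it is at least
\[
(1-s)(a+p_v)+s(a+p_w)\ge1-s(1-V(\tau))\ge1-4\eps V(\tau)(1-V(\tau))\ge1-\eps .
\]
At $t_1=s>0$ we have $\tau\le\alpha$, so $V(\tau)\le a+\alpha p_v+\alpha\Delta=1-\theta p_v+\sigma+\alpha\Delta$. Using $s\le4\eps V(\tau)$, $\theta p_v\le1$, $4\eps\le1$ and $\alpha\le1-s-\alpha$, we get
\[
\theta sp_v\le4\eps\big[\theta p_v(1-\theta p_v)+\sigma+\alpha\Delta\big]\le\eps+\sigma+(1-s-\alpha)\Delta .
\]
The right side is again at least $1-\eps$. Together with part (i), this proves (ii). \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:sub}}

We verify the hypothesis of Proposition~\ref{prop}. Subadditivity gives $V(Q+Q')\le V(Q)+V(Q')$. If $V(P)=0$, the zero plan is safe, with the rule of ratio $c$ as its continuation. Otherwise scale $F$ so that $V(1)=1$.

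Take $\tau,t_1,s$ from Lemma~\ref{lem:scale}, and choose $v,w\in A$ with $F(v)=1$ and $F(\tau w)=V(\tau)$. Let $\kappa=\alpha/c\le1/4$. We will use the following consequence of concavity and $F(0)=0$:
\begin{equation}\label{eq:mix}
F\Big(\sum_i\omega_iz_i\Big)\ge\sum_i\omega_iF(z_i)\qquad\text{whenever }\omega\ge0\text{ and }\sum_i\omega_i\le1 .
\end{equation}

\paragraph{Step 1 (The plan).} Feed the rule of ratio $c$ with $n$ copies of the set $(t_1/n)A$, and interpolate its partial sums linearly. For large $n$ this gives a path $Z$ on $[0,t_1]$, with increments in $(t-t')A$, such that $F(Z(t))\ge cV(t)-\eta$. Let $x(t)=\kappa Z(t)+(1-\kappa)tv$ on $[0,t_1]$. Let $x$ grow at rate $w$ on $[t_1,s]$ and at rate $v$ on $[s,1]$.

\paragraph{Step 2 (Safety).} At time $t$, answer all further requests with a fresh copy of the rule. Let $Q'$ be their scaled measure and $Y$ the scaled total outcome, so that $F(Y)\ge cV(Q')$. With $t'=\min\{t,t_1\}$,
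\[
x(t)+Y\ge\kappa Z(t')+\lambda(t)(\tau w)+\mu(t)v+\kappa Y .
\]
The four weights sum to at most $2\kappa+2\alpha\le1$. By \eqref{eq:mix} and Lemma~\ref{lem:scale}(ii),
\begin{align*}
F(x(t)+Y)&\ge\alpha V(t')+\lambda(t)V(\tau)+\mu(t)+\alpha V(Q')-\eta\\
&\ge\alpha V(t)+\alpha V(Q')-\eta\ \ge\ \alpha V(tP+Q')-\eta .
\end{align*}

\paragraph{Step 3 (The value).} We have $x(1)\ge(s-t_1)w+(1-\kappa t_1-(s-t_1))v$ and $F(w)\ge F(\tau w)=V(\tau)$. By \eqref{eq:mix} and Lemma~\ref{lem:scale}(i),
\[
1-F(x(1))\le\kappa t_1+(s-t_1)(1-V(\tau))\le4\eps(\alpha)\,V(\tau)\max\{\tfrac14,\,1-V(\tau)\}\le\eps(\alpha).
\]

\paragraph{Step 4 (Diminishing returns).} Such an objective is subadditive, since $F(x+z)-F(x)\le F(z)$. It has ratio $1/2$ by the greedy argument of \citet{fnw78}, which we recall. Let $X_i$ be the partial sums of the rule that maximizes $F$ at each step. Let $O_i$ be the partial sums of an optimal solution $(o_i)$ for the first $n$ sets. Then
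\[
F(X_n+O_i)-F(X_n+O_{i-1})\le F(X_{i-1}+o_i)-F(X_{i-1})\le F(X_i)-F(X_{i-1}).
\]
Summing over $i$ gives $F(O_n)\le F(X_n+O_n)\le2F(X_n)$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:lin}}

\textbf{Part (i).} Let $v\in A$ maximize $F$, and let $u^j\in A$ maximize coordinate $j$. Take
\[
x(t)=t\Big[(1-d\alpha)v+\alpha\sum_ju^j\Big].
\]
Answer each further request with $\alpha$ times the sum of its $d$ coordinate maximizers, which is feasible because $d\alpha\le1$. The total outcome then dominates $\alpha z$ for every total $z$ available in hindsight. Since $F(\alpha z)\ge\alpha F(z)$, every $x(t)$ is $\alpha$-safe.

Moreover, $\sum_ju^j\ge v$. So $x(1)\ge(1-(d-1)\alpha)v$ and $F(x(1))\ge(1-(d-1)\alpha)V(P)$. Proposition~\ref{prop} completes the proof.

\medskip
\textbf{Part (ii).} Measure coordinate $j$ in units of $\rho_j$. Fix $\delta\in(0,1)$ and $M>1$. Choose $\omega>0$ so small that the bid $\omega m/\delta$ is admissible for every agent and is at most one. No resource is then exhausted in the sequences below.

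Let $\gamma$ be the request with bids $b=\omega(1,\dots,1,1/M)$. Run the algorithm on $\lfloor(1-\delta)T\rfloor$ copies of $\gamma$, and let $T\sigma_j$ be the expected total fraction of these requests given to agent $j$. Then $\sum_j\sigma_j\le1$.

Suppose that the remaining requests bid zero on agent $j$ and $\omega m/\delta$ on every other agent. The benchmark gives all early requests to $j$ and splits the late ones equally among the others. It earns at least $(1-\delta)b_jT-O(1)$, while the algorithm earns at most $\sigma_jb_jT$. Hence
\[
\sigma_j\ge\alpha(1-\delta)-o(1)\qquad\text{for every }j .
\]
Summing over $j$ and letting $\delta\to0$ gives $\alpha\le1/m$.

Now suppose that the remaining requests are also copies of $\gamma$, so that the input is i.i.d. Agent $m$ receives at most a fraction $1-(m-1)\alpha(1-\delta)+o(1)$ of all requests, each worth $\omega/M$ to that agent. The benchmark earns $\omega T/(M+m-1)$. Therefore
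\[
\beta\le\Big(1+\frac{m-1}M\Big)\big(1-(m-1)\alpha(1-\delta)\big).
\]
Letting $M\to\infty$ and $\delta\to0$ gives $\beta\le1-(m-1)\alpha$. \hfill$\square$

\end{document}
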